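# Capacity-Achieving Quantum Codes for the Erasure Channel with Bounded Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper constructs CSS codes which achieve the capacity $1-2p$ of the quantum erasure channel with *bounded complexity* per qubit. For every $p<\frac12$, a code of large length $n$ is encoded by at most $29n$ CNOT gates, and its gap to capacity is $O(n^{-1/10})$. The decoder reverses this circuit and performs at most $Cn$ classical operations, where $C$ is an absolute constant. No shared entanglement or classical communication is used. The construction rests on accumulators with punctured outputs, on their analysis by graph reduction, and on the symmetry between bits and checks. A variant approaches the hashing bound of every Pauli channel with a number of gates per qubit which depends neither on the channel nor on the gap.

# 1 Introduction

The quantum erasure channel loses each qubit with probability $p$ and reports the loss to the receiver. For $p<\frac12$, its capacity is $1-2p$ [1]. Random stabilizer codes achieve this rate, but their encoders have nearly quadratic size. We ask how much work per qubit is needed when the gap $\varepsilon$ to capacity tends to zero.

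The classical question is well understood. The codes of Luby et al. [2] require on the order of $\log\frac1\varepsilon$ operations per bit. Pfister, Sason and Urbanke [3] removed the dependence on $\varepsilon$ by adding state nodes to the graph. Pfister and Sason [4] then showed that erasures reduce an accumulator to a collection of merged nodes, so a graph with few edges can behave like a capacity-achieving low-density parity-check (LDPC) code. They also exhibited a symmetry between bits and checks, which led them to accumulate-LDPC (ALDPC) codes. This structure was found independently by Hsu and Anastasopoulos [5].

In the quantum setting, sparse stabilizers cannot give bounded complexity: by a bound of Delfosse and Zémor [6], a gap $\varepsilon$ forces generators of weight $\Omega(\log\frac1\varepsilon)$. Polar codes [7] and random circuits of logarithmic depth [8] use $O(n\log n)$ gates. Wills, Lin, Zhang and Hsieh [9] recently obtained asymptotically good codes with linear-size encoders and linear-time decoders. Quantum LDPC codes which approach capacity were given by Mittal et al. [10]. Pfister, Sprumont and Zémor [11] approach the erasure capacity with a decoder whose running time is linear for each fixed $\varepsilon$. Coupled and nested codes for this channel are studied in [12, 13]. To our knowledge, no earlier construction reaches capacity while both the gates and the decoding operations per qubit stay bounded as $\varepsilon\to0$.

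We give such a construction (Theorem 1). Its order of complexity is optimal, since a data qubit which no gate touches is lost with probability $p$. We also show that the hashing bound of every Pauli channel can be approached with an absolute constant number of gates per qubit (Theorem 2).

The accumulator of [4] is an in-place CNOT circuit, and exchanging bits with checks amounts to reversing its gates. One classical ensemble therefore handles both bit flips and phase flips. It produces check qubits which must arrive intact, and we protect these recursively. Reliable check qubits appear in the work of Fujiwara [14] and, as entangled pairs, in the breeding protocol (see [15]). The recursion follows the cascades of [2, 16], and a quantum version of Spielman's cascade underlies [9]. Here every stage must lose almost no rate. For this purpose we derive a new pair of ALDPC degree distributions, valid for all $p$, and analyze it at finite length.

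Section 2 describes the model and the ALDPC structure. Section 3 uses symmetry to turn this structure into quantum codes. Section 4 designs and analyzes the ensemble. Sections 5 and 6 prove the two theorems, and Section 7 summarizes them. Two auxiliary proofs appear in the appendices.

# 2 Accumulate-LDPC Syndrome Formers

This section fixes the measure of complexity and presents the classical component of our codes.

## 2.1 Channels and Complexity

A *Pauli channel* is specified by i.i.d. triples $(e_i,f_i,s_i)$. The $i$-th qubit is hit by $X^{e_i}Z^{f_i}$, and the receiver observes $s_i$, which lies in a finite alphabet. The entropy of the channel, in bits, is $h\triangleq\mathsf H(e_1,f_1\mid s_1)$, and $1-h$ is its *hashing bound*. For the erasure channel, $s_i$ indicates an erasure. The bits $e_i,f_i$ are independent and uniform at erased positions and zero elsewhere, so $h=2p$.

An encoder is a CNOT circuit acting on $k$ data qubits and on $n-k$ qubits prepared in $|0\rangle$ or $|+\rangle$. It therefore defines a CSS code. In Section 6 we also allow workspace qubits, which return to their initial state and are not transmitted. Gates are noiseless and may act on any pair of qubits.

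The decoder applies CNOT gates, single-qubit measurements and Pauli corrections. Its classical part runs on a random-access machine with $O(\log n)$-bit words which stores a description of the code. Decoding *fails* unless the data register, including its entanglement with any reference system, is restored exactly. Constants in asymptotic notation may depend on the channel, and in Section 6 on $\varepsilon$, unless they are called absolute.

A *syndrome former* is a binary $M\times N$ matrix $H$ together with a CNOT circuit for
$$|x\rangle|w\rangle\mapsto|x\rangle|w+Hx\rangle. \tag{1}$$
Its *cost* is the number of gates in this circuit.

## 2.2 Description of the Ensemble

The input $e\in\mathbb F_2^N$ is first accumulated:
$$v_i=e_1+\dots+e_i,\qquad i=1,\dots,N.$$
The $v_i$ are punctured, meaning that they are not part of the output. Each receives an independent number of sockets, drawn from a degree distribution (d.d.) $L(x)=\sum_dL_dx^d$. Let $S$ be the total number of sockets. A uniformly random interleaver matches them to $S$ sockets on check nodes, and each check node outputs the sum of its neighbors.

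The syndrome $He$ consists of these sums and of a short vector $\Gamma e$. The matrix $\Gamma$ has column weight 4 and serves to remove a small residue of erasures.

To implement (1), we add $\Gamma x$ to the second register, accumulate the first register in place, apply one gate per edge, and undo the accumulation. No workspace is needed, and the cost is at most
$$4N+N+S+N=6N+S. \tag{2}$$

## 2.3 Decoding via Graph Reduction

Suppose that $e$ vanishes outside a known set $E$ which contains each position independently with probability $p$. For $i\notin E$ we have $v_i=v_{i-1}$. The positions in $E\cup\{1\}$ therefore cut the punctured bits into runs with a common value. Following [4], we merge each run into one bit node. Apart from the last run, which may be cut short, the lengths are geometric, and the merged nodes have the d.d.
$$\widetilde L(x)=\sum_{j\ge1}p(1-p)^{j-1}L(x)^j=\frac{pL(x)}{1-(1-p)L(x)}. \tag{3}$$

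The decoder *peels* the reduced graph. While some check has exactly one remaining edge, it solves for the adjacent bit node and removes that node with its edges. It then computes $e_i=v_i+v_{i-1}$ wherever possible (with $v_0=0$), and peels the remaining unknown $e_i$ using $\Gamma e$. The running time is at most an absolute constant times $N+S+M$. Whether it succeeds depends on $E$ but not on $e$.

# 3 Symmetry Properties and Quantum Codes

We now convert a pair of syndrome formers into a quantum code. No orthogonality between the two matrices is required.

## 3.1 Symmetry between Bit Flips and Phase Flips

Conjugating a CNOT gate by Hadamard gates exchanges its control and its target. Conjugating (1) by Hadamard gates on all wires gives
$$|x\rangle|u\rangle\mapsto|x+H^{T}u\rangle|u\rangle. \tag{4}$$
Hence (4) is implemented by flipping every gate of the syndrome former, at the same cost. Any workspace then starts and ends in $|+\rangle$ rather than $|0\rangle$. This is the circuit form of the exchange of bits and checks in [4, 17].

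## 3.2 A Single Stage

Let $H_1,H_2$ be syndrome formers on $N$ bits with $M_1,M_2$ rows. A *stage* acts on a data register $\mathsf D$ of $N$ qubits and on two check registers. The register $\mathsf P$ has $M_2$ qubits in $|+\rangle$, and $\mathsf Q$ has $M_1$ qubits in $|0\rangle$. Let $W_2$ be the map (4) for $H_2$ on $(\mathsf D,\mathsf P)$, and let $W_1$ be the map (1) for $H_1$ on $(\mathsf D,\mathsf Q)$. The stage applies $W=W_1W_2$.

**Lemma 1.** Suppose that $\mathsf D$ suffers the error $X^eZ^f$ after $W$, while $\mathsf P$ and $\mathsf Q$ are intact. Apply $W^{-1}$, measure $\mathsf Q$ in the $Z$ basis, and measure $\mathsf P$ in the $X$ basis. The outcomes are $H_1e$ and $H_2f$, and $\mathsf D$ holds the original data with the error $X^eZ^f$.

*Proof.* Both $W_1$ and $W_2$ are involutions. Conjugation by $W_1$ fixes $Z^f_{\mathsf D}$ and sends $X^e_{\mathsf D}$ to $X^e_{\mathsf D}X^{H_1e}_{\mathsf Q}$. Conjugation by $W_2$ fixes $X^e_{\mathsf D}$ and all operators on $\mathsf Q$, and sends $Z^f_{\mathsf D}$ to $Z^f_{\mathsf D}Z^{H_2f}_{\mathsf P}$. Thus
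$$W^{-1}X^e_{\mathsf D}Z^f_{\mathsf D}W=X^e_{\mathsf D}Z^f_{\mathsf D}\,Z^{H_2f}_{\mathsf P}\,X^{H_1e}_{\mathsf Q}.$$
Applying this operator to the initial state proves the claim. □

## 3.3 The Cascade

We transmit $\mathsf D$ and use $(\mathsf P,\mathsf Q)$ as the data register of the next stage.

**Proposition 1.** Fix a Pauli channel with $h<1$ and constants $0<r<1$, $G$ and $T$. Suppose that for every large $N$ there are syndrome formers $H_1,H_2$ such that:

1. $M_1+M_2\le rN+O(N^{9/10})$.
2. Their total cost is at most $GN$.
3. An algorithm with running time at most $TN$ recovers $(e,f)$ from $(H_1e,H_2f,s)$, except with probability at most $\exp(-N^{1/11})$.

Then, for every large $k$, there is a CSS code with $k$ logical qubits and length
$$n\le\frac{k}{1-r}+O(k^{9/10}). \tag{5}$$
Its encoder and its decoder each use at most $Gn+o(n)$ CNOT gates. The decoder also uses at most $C_0n$ single-qubit operations and $(T+C_0)n$ classical steps, where $C_0$ is absolute. It fails with probability at most $\exp(-n^{1/25})$.

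*Proof.* Let $N_0=k$, and let $N_{j+1}$ be the number of check qubits of a stage with $N_j$ data qubits. Stop at the first $J$ with $N_J\le\sqrt k$. For large $k$ and $j<J$ we have $N_{j+1}\le\frac{1+r}2N_j$. Hence $J=O(\log k)$ and $\sum_{j<J}N_j^{9/10}=O(k^{9/10})$. Summing condition 1 gives
$$\sum_{j<J}N_j\le k+r\sum_{j<J}N_j+O(k^{9/10}). \tag{6}$$

It remains to protect the last $N_J$ qubits. Since $h<1$, there is a fixed CSS code with one logical qubit and failure probability at most $\frac1{42}$. To see this, choose a large $\ell=1+m_1+m_2$, where $m_1/\ell$ and $m_2/\ell$ exceed $\mathsf H(e_1|s_1)$ and $\mathsf H(f_1|e_1,s_1)$ by a fixed margin. Encode by a uniformly random invertible $\ell\times\ell$ matrix $U$. The syndromes are $m_1$ coordinates of $U^{-1}e$ and $m_2$ coordinates of $U^Tf$. A nonzero vector has zero syndrome with probability at most $2^{-m_1}$ or $2^{-m_2}$, respectively. Typical-set decoding of $e$ and then $f$ thus succeeds with probability tending to one as $\ell$ grows.

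Place $\nu=\lfloor\log_7k^{1/4}\rfloor$ levels of Steane's seven-qubit code [18] on top of this fixed code. Each level corrects one error, so it turns a failure probability $q$ into at most $21q^2$. The result fails with probability at most $2^{-2^\nu}$, and $2^\nu\ge\frac12k^{1/12}$. Its length, gate count and decoding time are $O(k^{1/4})$, and its depth is $O(\log k)$. Encode each of the last $N_J$ qubits in this way, at a total cost of $O(k^{3/4})$. Together with (6), this proves (5).

The receiver decodes these qubits and then the stages $J-1,\dots,0$. If all earlier steps succeeded, the check registers of the current stage are intact. Lemma 1 and condition 3 then restore its data register. The complexity bounds follow from $\sum_{j<J}N_j\le n$. The failure probability is at most
$$J\exp(-k^{1/22})+\sqrt k\,2^{-k^{1/12}/2},$$
which is below $\exp(-n^{1/25})$ for large $k$. □

# 4 Capacity-Achieving ALDPC Ensembles

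The cascade achieves capacity if each syndrome has $(p+o(1))N$ bits. We obtain this with $S=O(N)$, where the constant is absolute.

## 4.1 A Matched Pair of Degree Distributions

As in [4], we choose the reduced graph first and then invert (3). For $0<p<1$, let
$$b=\frac7{7+p},\qquad\widetilde L(x)=\frac{(1-b)x^3}{1-bx},\qquad L(x)=\frac{\widetilde L(x)}{p+(1-p)\widetilde L(x)}. \tag{7}$$
Then (3) holds, and
$$\widetilde L'(1)=3+\frac7p,\qquad L'(1)=p\,\widetilde L'(1)=7+3p. \tag{8}$$
Define
$$\lambda(x)=\frac{\widetilde L'(x)}{\widetilde L'(1)},\qquad g=\lambda^{-1},\qquad\rho(x)=1-g(1-x). \tag{9}$$

**Lemma 2.** For every $0<p<1$, the function $L$ is a d.d. supported on degrees $d\ge3$. Moreover, $\rho(x)=\sum_{d\ge2}\rho_dx^{d-1}$ with $\rho_d\ge0$ and $\sum_d\rho_d=1$.

The proof is in Appendix A and involves no numerical verification. Since $\lambda$ is convex and increasing, $g$ is concave. Comparing areas gives
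$$\sum_d\frac{\rho_d}d=1-\int_0^1g(y)\,dy=\int_0^1\lambda(x)\,dx=\frac p{7+3p}. \tag{10}$$

## 4.2 Truncating the Check Degrees

Set
$$\delta=N^{-1/10},\qquad\Delta=\lceil N^{1/5}\rceil,\qquad\eta=N^{-1/3}.$$
For $2\le d\le\Delta$, we use $\lfloor(1-\delta)S\rho_d/d\rfloor$ checks of degree $d$. Every remaining socket becomes a check of degree one, as in the truncation of [3].

For $d>\Delta$ we have $1-(1-1/\Delta)^{d-1}\ge\frac12$. Also, $\lambda(x)$ is at least a positive constant times $x^2$. Therefore
$$\sum_{d>\Delta}\rho_d\le2\big(1-\rho(1-1/\Delta)\big)=2g(1/\Delta)=O(\Delta^{-1/2}).$$
There are thus $O(\delta S+\Delta^2)$ checks of degree one. By (10), the total number of checks is at most
$$\frac{pS}{7+3p}+O(\delta S+\Delta^2). \tag{11}$$

## 4.3 Finite-Length Analysis of Peeling

Our gap shrinks with $N$, so density evolution with a fixed number of iterations does not suffice. We use the random-lifetime method of Janson and Luczak [19], with one clock for each side of the graph.

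**Lemma 3.** With probability $1-\exp(-\Omega(N^{1/10}))$ over the ensemble and $E$, we have $S=(7+3p)N+O(N^{13/20})$, and peeling the reduced graph leaves at most $4\eta S/\delta$ edges.

*Proof.* Give every socket on both sides an independent uniform label in $(0,1)$. Let $V(x)$ be the total degree of the merged bit nodes all of whose labels are below $x$. Let $B(y)$ count the check sockets with label below $y$ whose check has at least two such sockets.

*Step 1: Concentration of $V$.* Extend the chain of punctured bits indefinitely. The degrees of its runs are i.i.d. with the d.d. $\widetilde L$, whose tail is geometric. Except with probability $\exp(-\Omega(N^{1/10}))$, the first $N$ runs have degree at most $N^{1/10}$, and the actual number of runs is within $N^{11/20}$ of $pN$. In that case, $V(x)$ is within $O(N^{13/20})$ of the corresponding sum over the first $\lfloor pN\rfloor$ runs.

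Each term of this sum has mean $x\widetilde L'(x)$. Truncate the terms at $N^{1/10}$, which changes their means by $o(1/N)$, and apply Hoeffding's inequality at the points $x=i/N$. Since $V$ is monotone and $x\lambda(x)$ is Lipschitz, we get
$$\sup_x\big|V(x)-(7+3p)N\,x\lambda(x)\big|=O(N^{13/20})$$
with the stated probability. Taking $x=1$ gives the estimate for $S$. Since $N^{13/20}=o(\eta N)$, it follows that
$$V(x)\le S\big(x\lambda(x)+\eta\big)\quad\text{for all }x. \tag{12}$$

*Step 2: Concentration of $B$.* Condition on all degrees, and note that $S\ge3N$. A check of degree $d$ contributes $dy(1-(1-y)^{d-1})$ to $B(y)$ on average. By (9),
$$\mathbb E\,B(y)\le(1-\delta)S\,y\big(1-\rho(1-y)\big)=(1-\delta)S\,y\,g(y).$$
The contributions are independent, and their squared ranges sum to at most $\Delta S$. The function $yg(y)$ is 2-Lipschitz because $g$ is concave. Hoeffding's inequality on the same grid shows that
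$$B(y)\le S\big((1-\delta)yg(y)+\eta\big)\quad\text{for all }y, \tag{13}$$
except with probability $\exp(-\Omega(\eta^2S/\Delta))=\exp(-\Omega(N^{2/15}))$.

*Step 3: The two clocks.* We reveal the interleaver as peeling proceeds, starting from $x=y=1$. While some check has exactly one unmatched socket, do the following.

- Match that socket to the unmatched bit socket with the largest label, and set $x$ to this label.
- Take the other sockets of this bit node one at a time. Match each to the unmatched check socket with the largest label, and set $y$ to that label.

Given the history, the unmatched bit and check sockets have independent uniform labels in $(0,x)$ and $(0,y)$, respectively. Every partner is therefore uniform among the unmatched sockets. The procedure is thus the peeling decoder run on a uniform interleaver.

Suppose that $A$ sockets are unmatched on each side. The next match lowers $A$ by one and changes exactly one clock. It multiplies $xy$ by a factor which, given the history, is distributed as the maximum of $A$ uniform variables. If the procedure stops early, continue this sequence with fresh factors. The successive values of $xy$ then have the joint law of $S$ independent uniform variables listed in decreasing order. By the Dvoretzky–Kiefer–Wolfowitz inequality [20], except with probability $2e^{-2\eta^2S}$, we have at all times
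$$xy\le A/S+\eta. \tag{14}$$

*Step 4: The stopping point.* When peeling stops, the remaining bit nodes are exactly those with all labels below $x$, so $A=V(x)$. Every unmatched check socket has label below $y$ and shares its check with another unmatched socket, so $A\le B(y)$. Put $a=A/S$, and assume that $a>\eta$, since otherwise we are done. Equations (12)–(14) give
$$x\lambda(x)\ge a-\eta,\qquad(1-\delta)yg(y)\ge a-\eta,\qquad xy\le a+\eta.$$
The function $g$ is increasing and concave, with $g(0)=0$ and $g(\lambda(x))=x$. Hence $g(y)\le x\max\{1,y/\lambda(x)\}$, and
$$yg(y)\le xy\max\Big\{1,\frac{xy}{x\lambda(x)}\Big\}\le\frac{(a+\eta)^2}{a-\eta}.$$
It follows that $(a-\eta)^2\le(1-\delta)(a+\eta)^2$. Thus $a-\eta\le(1-\frac\delta2)(a+\eta)$, which gives $a\le4\eta/\delta$. □

## 4.4 Removing the Residual Erasures

The matrix $\Gamma$ is supplied by a standard expansion argument, which is given in Appendix B.

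**Lemma 4.** Let $d\ge4$ and $1\le t\le N$ be integers, and put $m=\lceil4d\sqrt{Nt}\rceil$. There is a binary matrix with $N$ columns of weight $d$ and at most $2dm$ rows of weight at most $\lceil N/m\rceil$ which has the following property. For every set of $j$ columns, where $1\le j\le t$, more than $(d-4)j$ rows have exactly one nonzero entry in these columns.

**Proposition 2.** Fix $0<p<1$. For every large $N$, there is a syndrome former without workspace which has $pN+O(N^{9/10})$ rows or fewer and cost at most $(13+3p+o(1))N$. Except with probability $\exp(-\Omega(N^{1/10}))$ over $E$, the decoder of Section 2.3 recovers every $e$ supported on $E$. Its running time is at most an absolute constant times $N$.

*Proof.* Take $\Gamma$ from Lemma 4 with $d=4$ and $t=\lceil40N^{23/30}\rceil$. It has $O(N^{53/60})$ rows, and peeling with it resolves any set of at most $t$ unknown bits.

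On the event of Lemma 3 we have $S\le10N$, so at most $t$ edges remain. Each remaining run has at least three edges and leaves at most two of the $e_i$ undetermined. Hence $\Gamma$ completes the decoding.

The value of $S$ depends only on the code. By averaging, some fixed code satisfies the estimate for $S$ and has failure probability $\exp(-\Omega(N^{1/10}))$. The number of rows and the cost now follow from (11) and (2). □

# 5 Capacity-Achieving Quantum Codes with Bounded Complexity for the Erasure Channel

We use the same ALDPC syndrome former for both types of error.

**Theorem 1 (Quantum Erasure Channel).** There is an absolute constant $C$ with the following property. For every $0<p<\frac12$ and every sufficiently large $k$, there is a CSS code with $k$ logical qubits and length $n$ such that:

1. Its rate is at least $1-2p-O(n^{-1/10})$.
2. Its encoder has at most $29n$ CNOT gates and uses no workspace.
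3. Its decoder uses at most $29n$ CNOT gates, $Cn$ single-qubit operations and $Cn$ classical steps.
4. On the quantum erasure channel with erasure probability $p$, it fails with probability at most $\exp(-n^{1/25})$.

*Proof.* Let $H_1=H_2$ be the syndrome former of Proposition 2. Both $e$ and $f$ are supported on the erased set, so two runs of its decoder recover them. The hypotheses of Proposition 1 hold with $r=2p$, with an absolute $T$, and with any fixed $G>26+6p$. Since $p<\frac12$, we may take $G<29$. The rate follows from (5), and the other claims are those of Proposition 1. □

**Remark 1.** There is no conflict with [6]. Each accumulator costs one gate per qubit, but it spreads a stabilizer over a long interval of qubits. The stabilizers are dense although the circuit is small.

# 6 Codes with Bounded Complexity for Pauli Channels

The cascade applies to any Pauli channel, but graph reduction does not. We replace the ALDPC code by another linear-size circuit with hidden wires, due to Druk and Ishai [21] and based on the hash function of [22].

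*Linear uniform-output families* ([21]): There is an absolute constant $C_1$ such that, for arbitrarily large $\ell$, there is a distribution on $\ell\times\ell$ binary matrices with two properties. Each matrix is computed by a circuit of at most $C_1\ell$ XOR gates, and the image of each fixed nonzero vector is uniform.

**Theorem 2 (Pauli Channels).** There is an absolute constant $C$ with the following property. For every Pauli channel with $h<1$, every $0<\varepsilon<1-h$ and every sufficiently large $k$, there is a CSS code with $k$ logical qubits, length $n$ and rate at least $1-h-\varepsilon$. Its encoder and decoder use at most $Cn$ gates, workspace qubits and classical steps. The encoder has depth $O(\log n)$, and the failure probability is at most $\exp(-n^{1/25})$.

*Proof.* Put $\alpha=\varepsilon/8$ and $\sigma=(\alpha/600)^2$. We construct $H_1$ for the source $e$ with side information $s$. Write $h_1=\mathsf H(e_1|s_1)$.

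Split $e$ into blocks of length $\ell$, and copy the fewer than $\ell$ leftover bits into the syndrome. Hash each block to $\lceil\ell(h_1+\alpha)\rceil$ bits by keeping that many rows of a matrix from the family above. If this number is at least $\ell$, copy the block instead. Two distinct blocks collide with probability at most $2^{-\ell(h_1+\alpha)}$, so the error probability of typical-set decoding tends to zero as $\ell$ grows. Fix $\ell\ge2/\alpha$ and a matrix for which it is at most $\sigma/8$.

Append $\Gamma e$, where $\Gamma$ is given by Lemma 4 with $d=8$ and $t=\lfloor\sigma N\rfloor$. For large $N$, this adds at most $\alpha N$ rows, so $M_1\le(h_1+3\alpha)N$.

To implement (1), evaluate each XOR circuit in workspace, add its output to the second register, and uncompute it. Then apply one gate for each nonzero entry of $\Gamma$. The cost is at most $(4C_1+10)N$. The depth is independent of $N$, because the blocks are processed in parallel and $\Gamma$ has bounded row and column weights.

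Each block is decoded by one lookup in a table whose size does not depend on $N$. Forming the address and copying the answer take an absolute constant number of steps per bit. By the Chernoff bound, at most $t/2$ bits of the estimate are wrong, except with probability $e^{-\Omega(N)}$.

We correct these bits with the algorithm of Sipser and Spielman [23], which flips any bit lying in more than four violated rows of $\Gamma$. Initially at most $4t$ rows are violated, and every flip lowers this number. A set of $j$ wrong bits with $1\le j\le t$ violates more than $4j$ rows, by Lemma 4. Hence some bit can be flipped as long as errors remain, and $j$ never reaches $t$. All errors are removed within $4t$ flips, after which we stop in any case. Each flip updates at most $8\lceil N/m\rceil$ counters, and $m\ge t$. The total time is therefore at most an absolute constant times $N$.

Construct $H_2$ in the same way for the source $f$ with side information $(e,s)$, and decode $f$ after $e$. By the chain rule, $M_1+M_2\le(h+6\alpha)N$. Proposition 1 applies with $r=h+6\alpha$ and with absolute $G$ and $T$, and gives rate at least $1-h-\varepsilon$ for large $k$. There are $O(\log k)$ stages of bounded depth, and the final code has depth $O(\log k)$. □

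**Remark 2.** The table in Theorem 2 grows exponentially with $\ell$, so the bound on classical time relies on random access. The bound on gates does not. Theorem 1 needs no such table.

# 7 Summary and Conclusions

Table 1 compares the constructions. An *absolute* bound is independent of the length, the channel and the gap.

| Code | Noise | Rate | Encoder gates per qubit | Classical steps per qubit |
|---|---|---|---|---|
| Polar [7] | Pauli | Hashing bound (may use shared entanglement) | $O(\log n)$ | $O(\log n)$ |
| Wills et al. [9] | Constant fraction of errors | Positive constant | $O(1)$ | $O(1)$ |
| Quantum Tanner [11] | Erasure | $1-2p-\varepsilon$ | No constant bound known to us | $O(1)$ for fixed $\varepsilon$ |
| Theorem 1 | Erasure | $1-2p-O(n^{-1/10})$ | At most 29 | Absolute |
| Theorem 2 | Pauli | $1-h-\varepsilon$ | Absolute | Absolute, with a table |

Table 1: Complexity per transmitted qubit of several quantum codes.

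The capacity of the quantum erasure channel can thus be achieved with a fixed amount of work per qubit. The results are asymptotic, the codes are obtained by the probabilistic method, and the constants and exponents have not been optimized. We make no claim about fault tolerance. It remains open whether a polynomially small gap, a bounded number of gates per qubit and efficient decoding can be obtained together on the depolarizing channel.

# Appendix A: Non-Negativity Proofs for the Degree Distributions

We prove Lemma 2.

## A.1 The Bit Degree Distribution

From (7),
$$L(x)=\frac{1-b}p\cdot\frac{x^3}{1-bx+c(bx)^3},\qquad c=\frac{(1-p)(1+p/7)^2}7\le\frac17<\frac4{27}.$$
Write $1/(1-z+cz^3)=\sum_ja_jz^j$. Then $a_0=a_1=a_2=1$, and $a_j=a_{j-1}-ca_{j-3}$ for $j\ge3$.

We claim that $a_j\ge\frac23a_{j-1}>0$ for all $j\ge1$. This holds for $j=1,2$. For $j\ge3$, induction gives $a_{j-3}\le\frac94a_{j-1}$, so
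$$a_j\ge\Big(1-\frac{9c}4\Big)a_{j-1}\ge\frac23a_{j-1}.$$
Thus $0<a_j\le1$. Since $b<1$, the series for $L$ converges at $x=1$, where (7) gives $L(1)=1$.

## A.2 The Check Degree Distribution

A *complete Bernstein function* is a non-negative function on $(0,\infty)$ which extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with non-negative imaginary part on the upper half-plane. We use two facts from [24, Chapters 6 and 7]:

- Every such function $\psi$ satisfies $(-1)^{j-1}\psi^{(j)}\ge0$ on $(0,\infty)$ for $j\ge1$.
- The class is closed under composition, geometric means $\sqrt{\psi_1\psi_2}$ and finite pointwise limits.

With $u=bx/(1-bx)$, differentiation of (7) gives
$$\lambda(x)=\frac{\varphi(u)}{\varphi(7/p)},\qquad\varphi(u)=\frac{u^2(3+u)}{1+u}.$$
The function $\varphi$ is an increasing bijection of $(0,\infty)$. Its inverse $\tau(w)$ is the unique positive solution of
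$$\tau=\sqrt{w\,\chi(\tau)},\qquad\chi(u)=\frac{1+u}{3+u}.$$

The functions $w$, $\sqrt w$ and $\chi$ are complete Bernstein functions. Hence so are the iterates $\tau_0(w)=\sqrt w$ and $\tau_{j+1}(w)=\sqrt{w\chi(\tau_j(w))}$. Since $\chi$ is increasing with values in $[\frac13,1]$, these iterates decrease and stay above $\sqrt{w/3}$. Their limit is therefore $\tau$, which consequently belongs to the class. So does
$$g(y)=\frac1b\cdot\frac{\tau(\varphi(7/p)\,y)}{1+\tau(\varphi(7/p)\,y)}.$$

In particular, $g$ is holomorphic for $|y-1|<1$. Since $g(1)=1$,
$$\rho(x)=1-g(1-x)=\sum_{j\ge1}\frac{(-1)^{j-1}g^{(j)}(1)}{j!}\,x^j$$
has non-negative coefficients. They sum to $1-g(0^+)=1$. □

# Appendix B: Proof of Lemma 4

Form $d$ groups of $m$ rows. Let each column choose one row in each group, uniformly and independently. Fix $j\le t$ columns and expose their $dj$ choices in turn. Each choice repeats an earlier row with conditional probability at most $j/m$.

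If these columns meet at most $(d-2)j$ rows, there are at least $2j$ repetitions. The probability that this occurs for some set of at most $t$ columns is at most
$$\sum_{j=1}^t\binom Nj\binom{dj}{2j}\Big(\frac jm\Big)^{2j}\le\sum_{j=1}^t\Big(\frac{\mathrm e^3d^2Nj}{4m^2}\Big)^j\le\sum_{j\ge1}\Big(\frac{\mathrm e^3}{64}\Big)^j<1.$$

Fix a matrix for which it does not occur, and split its rows into rows of weight at most $\lceil N/m\rceil$. This adds at most $dm$ rows and cannot reduce the number of rows met by a set of columns. Finally, $j$ columns have $dj$ nonzero entries and meet more than $(d-2)j$ rows. More than $2(d-2)j-dj=(d-4)j$ of these rows are therefore met exactly once. □
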